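\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\F{\mathbb F}
\newcommand\rank{\operatorname{rank}}
\newcommand\dist{\operatorname{dist}}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem*{THMSD}{Theorem~\ref{thm:sd}}

\begin{document}
\title{Rank-depth and shrub-depth:\\ A short proof by a maximum cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of DeVos, Kwon, and Oum that bounded rank-depth and bounded shrub-depth are equivalent for classes of simple graphs.
It rests on one lemma of linear algebra: if every union of parts of a vertex partition has cut-rank at most $k$, then the adjacency matrix can be changed inside the parts so that its rank is at most $4k$.
The proof also lowers the number of colors needed for a graph of rank-depth $k$ from doubly exponential in $k$ to $2^{8k^2}$.
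\end{abstract}

\section{Introduction}\label{sec:intro}
Tree-depth has two well-known analogues for dense graphs.
The shrub-depth of Ganian, Hlin\v{e}n\'y, Ne\v{s}et\v{r}il, Obdr\v{z}\'alek, and Ossona de Mendez~\cite{GHNOO} asks for a shallow tree and a coloring of its leaves from which every edge can be read off.
The rank-depth of DeVos, Kwon, and Oum~\cite{DKO} asks only for a shallow tree that displays cuts of small rank.
Definitions are given in Section~\ref{sec:def}.
All graphs here are finite and have at least one vertex.

DeVos, Kwon, and Oum~\cite[Theorem 4.11]{DKO} showed that the two notions are bounded on the same classes.
Our aim is a simpler proof of this theorem, which we obtain in the following form.

\begin{THMSD}
For a class of simple graphs, bounded rank-depth and bounded shrub-depth are equivalent.
More precisely, for positive integers $k$, $c$, and $d$, every simple graph of rank-depth at most $k$ has a $(2^{8k^2},k)$-shrubbery, and every simple graph with a $(c,d)$-shrubbery has rank-depth at most $\max(c,d)$.
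\end{THMSD}

The difficulty lies at a single node of the tree.
Such a node splits the vertex set into arbitrarily many parts, every union of parts has cut-rank at most $k$, and the edges between the parts have to be described by a bounded number of colors.
In~\cite[4.5--4.10]{DKO} this takes four steps.
First comes a probabilistic lemma on maps from the edges of a complete graph to its vertices.
It is used to bound the number of patterns among the columns of the adjacency matrix.
These patterns are then refined, and a case analysis shows that they determine adjacency.
Finally, the small graphs obtained at the various nodes are embedded in a universal graph of Alon~\cite{Alon}.

We replace all four steps by Lemma~\ref{lem:completion}, whose proof takes a cut of maximum rank and moves one part at a time across it.
The lemma expresses adjacency between different parts as an inner product of vectors in $\F_2^{4k}$, and these vectors serve as the colors.
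For a decomposition of width $k$ and radius $r$ we use $2^{8kr}$ colors, where~\cite{DKO} uses $2^{2^{\Theta(k)}r}$.
Two ingredients are retained from~\cite{DKO} and proved again here: the easy direction, and the device of giving a color one coordinate for each ancestor.

The closest result to Lemma~\ref{lem:completion} that we know is due to Karam~\cite[Proposition 4.1]{Karam}.
He showed that if all submatrices with disjoint row and column sets have small rank, then the whole matrix has small rank after its diagonal is changed.
This corresponds to a partition into singletons, and his proof also starts from a submatrix of maximum rank.
Our parts have unbounded size, so we cannot afford to set aside the rows and columns of even one of them, and we use an exchange argument instead.
In a more general logical setting, Boja\'nczyk and Ohlmann~\cite{BO} showed how to recover a structure from a colored tree whose low-rank sets have low rank in the structure.
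M\"ahlmann~\cite{Mahlmann} characterized bounded shrub-depth by forbidden induced subgraphs.
We use none of these results.

Section~\ref{sec:def} collects the definitions, and Section~\ref{sec:shrub} contains the whole proof of Theorem~\ref{thm:sd}.
Section~\ref{sec:td}, which is independent of Section~\ref{sec:shrub}, condenses the proof of the companion theorem of~\cite{DKO} on tree-depth.

\section{Decompositions and shrubberies}\label{sec:def}
\subsection{Branch-depth and rank-depth}
Let $S$ be a finite set and let $\lambda$ be an integer-valued function on its subsets.
A \emph{decomposition} of $\lambda$ is a tree $T$ that has an internal node and whose leaves are identified with the elements of $S$.
Each internal node $s$ defines a partition $\mathcal P_s$ of $S$, in which two leaves share a part when they lie in the same component of $T-s$.
We call $T$ a \emph{$(k,r)$-decomposition} if
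\begin{itemize}
\item $\lambda(X)\le k$ for every internal node $s$ and every union $X$ of parts of $\mathcal P_s$, and
\item some node is within distance $r$ of all nodes.
\end{itemize}
The node in the second condition can be taken to be internal, since a leaf may be replaced by its neighbor.
The \emph{branch-depth} of $\lambda$ is the least $k$ for which a $(k,k)$-decomposition exists, and it is $0$ if $\abs S\le1$.

Let $G=(V,E)$ be a simple graph and let $A$ be its adjacency matrix over the binary field $\F_2$.
The submatrix with rows in $X$ and columns in $Y$ is denoted by $A[X,Y]$, and an empty matrix has rank $0$.
The \emph{cut-rank} of $X\subseteq V$ is
\[\rho_G(X)=\rank A[X,V\setminus X].\]
Since $A$ is symmetric, $\rho_G(X)=\rho_G(V\setminus X)$.
The \emph{rank-depth} of $G$ is the branch-depth of $\rho_G$.

\subsection{Shrub-depth}
Consider a rooted tree $T$ whose childless nodes are the vertices of $G$, all at distance $d$ from the root, and a coloring $f$ of $V$ with at most $c$ colors.
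They form a \emph{$(c,d)$-shrubbery} for $G$ if, for all $x,y\in V$, whether $xy\in E$ depends only on the triple
\[\bigl(f(x),\,f(y),\,\dist_T(x,y)\bigr).\]
A class has \emph{bounded shrub-depth} if there are $c$ and $d$ such that each of its graphs has a $(c,d)$-shrubbery.

\section{Rank-depth and shrub-depth}\label{sec:shrub}
Throughout this section, $G=(V,E)$ is a simple graph with adjacency matrix $A$ over $\F_2$.
We begin with the easy direction, following~\cite[Lemma 4.4]{DKO}.

\begin{LEM}\label{lem:easy}
If $\abs V\ge2$ and $G$ has a $(c,d)$-shrubbery, then $\rho_G$ has a $(c,d)$-decomposition.
\end{LEM}
\begin{proof}
Let $T$ be the subtree of the shrubbery rooted at the lowest common ancestor of $V$.
Its leaves are the vertices of $G$, and its root is within distance $d$ of every node.
Let $s$ be an internal node and let $X$ be a union of parts of $\mathcal P_s$.
Passing to the complement if necessary, we may assume that all vertices of $X$ are descendants of $s$, and hence equally far from $s$.
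Every path in $T$ from $X$ to a vertex $y\in V\setminus X$ goes through $s$, so all vertices of $X$ are equally far from $y$.
Thus vertices of $X$ with the same color have the same row in $A[X,V\setminus X]$, and $\rho_G(X)\le c$.
\end{proof}

The next lemma is the heart of the converse.

\begin{LEM}\label{lem:completion}
Let $\mathcal P$ be a partition of $V$ such that every union of parts has cut-rank at most $k$.
Then there is a $V\times V$ matrix $B$ over $\F_2$ of rank at most $4k$ such that $B_{xy}=A_{xy}$ whenever $x$ and $y$ lie in different parts.
\end{LEM}
\begin{proof}
Choose a union $X$ of parts with $m=\rho_G(X)$ as large as possible, and let $Y=V\setminus X$.
It suffices to construct $B[X,V]$ with rank at most $2m$, because $Y$ also attains the maximum and $B[Y,V]$ can be constructed in the same way.

Let $R\subseteq X$ index $m$ linearly independent rows of $A[X,Y]$.
For each part $P\subseteq X$, the choices of $X$ and $R$ give
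\begin{align*}
\rank A[X\setminus P,\,Y\cup P]&=\rho_G(X\setminus P)\le m,\\
\rank A[X\setminus P,\,Y]&\ge\abs{R\setminus P}=m-\abs{R\cap P}.
\end{align*}
So adding the columns indexed by $P$ to $A[X\setminus P,Y]$ raises the rank by at most $\abs{R\cap P}$.
Hence there is a set $S_P\subseteq P$ with $\abs{S_P}\le\abs{R\cap P}$ such that every column of $A[X\setminus P,P]$ is a linear combination of the columns of $A[X\setminus P,Y\cup S_P]$.
The union $S$ of these sets has size at most $\abs R=m$, and so the column space $W$ of $A[X,Y\cup S]$ has dimension at most $2m$.

We now choose every column of $B[X,V]$ from $W$.
For $v\in Y$, keep the column $A[X,\{v\}]$.
For $v$ in a part $P\subseteq X$, write $A[X\setminus P,\{v\}]$ as a linear combination of the columns of $A[X\setminus P,Y\cup S_P]$, and take the same combination of the columns of $A[X,Y\cup S_P]$.
This vector lies in $W$ and agrees with $A[X,\{v\}]$ outside $P$, as required.
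\end{proof}

The matrix $B$ need not be symmetric, so we will record both a row vector and a column vector for each vertex.

\begin{LEM}\label{lem:hard}
If $\rho_G$ has a $(k,r)$-decomposition, then $G$ has a $(2^{8kr},r)$-shrubbery.
\end{LEM}
\begin{proof}
Root the decomposition $T$ at an internal node within distance $r$ of all nodes, and subdivide the edges at the leaves until every leaf is at distance $r$ from the root.
This is still a $(k,r)$-decomposition, since a new node displays only a cut that was already displayed.

For each internal node $s$, apply Lemma~\ref{lem:completion} to $\mathcal P_s$ and factor the resulting matrix as a $V\times 4k$ matrix times a $4k\times V$ matrix.
We obtain maps $a_s,b_s:V\to\F_2^{4k}$ such that
\begin{equation}\label{eq:inner}
A_{xy}=a_s(x)\cdot b_s(y)\quad\text{whenever $x$ and $y$ lie in different parts of $\mathcal P_s$.}
\end{equation}
For $x\in V$, let $x_i$ be the ancestor of $x$ at distance $i$, and give $x$ the color
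\[f(x)=\bigl(a_{x_i}(x),\,b_{x_i}(x)\bigr)_{i=1}^{r}\in\F_2^{8kr}.\]
Two distinct vertices $x$ and $y$ are at distance $2i$ in $T$ for some $1\le i\le r$.
Then $s=x_i=y_i$ is their lowest common ancestor, and they lie in different parts of $\mathcal P_s$.
By~\eqref{eq:inner}, the $i$-th coordinates of $f(x)$ and $f(y)$ determine $A_{xy}$, by a rule that does not depend on $s$.
\end{proof}

The main theorem follows.

\begin{THM}\label{thm:sd}
For a class of simple graphs, bounded rank-depth and bounded shrub-depth are equivalent.
More precisely, for positive integers $k$, $c$, and $d$, every simple graph of rank-depth at most $k$ has a $(2^{8k^2},k)$-shrubbery, and every simple graph with a $(c,d)$-shrubbery has rank-depth at most $\max(c,d)$.
\end{THM}
\begin{proof}
A one-vertex graph has rank-depth $0$, and a path of length $k$ is a shrubbery for it.
For all other graphs, apply Lemma~\ref{lem:hard} with $r=k$, and Lemma~\ref{lem:easy}.
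\end{proof}

The exponential dependence on $k$ in Lemma~\ref{lem:hard} cannot be avoided, even for $r=1$.
For $k\ge3$, take $V=\F_2^k$ and join distinct $x$ and $y$ when $x\cdot y=1$.
Every cut-rank is at most $k$, so a star is a $(k,1)$-decomposition.
If $x\ne x'$, then $2^{k-1}>2$ vectors $z$ satisfy $x\cdot z\ne x'\cdot z$, so some third vertex is adjacent to exactly one of $x$ and $x'$.
A shrubbery of depth $1$ therefore needs $2^k$ colors.

\section{Branch-depth and tree-depth}\label{sec:td}
In this section $G=(V,E)$ may have loops and parallel edges.
For $X\subseteq E$, let $\lambda_G(X)$ count the vertices that meet both $X$ and $E\setminus X$.
The \emph{branch-depth} of $G$ is that of $\lambda_G$.
The \emph{tree-depth} of $G$ is the least height of a rooted forest on $V$ in which the ends of every edge are comparable.
Here height counts vertices, every node is its own ancestor, and two nodes are comparable if one is an ancestor of the other.

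The following is~\cite[Theorem 3.4]{DKO}.
The first construction and the averaging argument below come from that paper.
We only dispense with its induction and its lemmas on disjoint unions of connectivity functions.

\begin{THM}\label{thm:td}
The branch-depth $k$ and the tree-depth $t$ of a graph satisfy $k-1\le t\le\max(2k^2-k+1,2)$.
\end{THM}
\begin{proof}
If $\abs E\le1$, then $k=0$ and $t\le2$.
So we assume that $\abs E\ge2$, and hence $k\ge1$.

Take a forest of height $t$ witnessing the tree-depth.
Join its roots to a new root, and attach each edge of $G$ as a new leaf to its lower end.
Every node is within distance $t+1$ of the root.
The edges meeting a vertex $v$ are all descendants of $v$, so they can be separated by deleting a node $s$ only if $v$ is an ancestor of $s$.
For each $s$ there are at most $t$ such vertices $v$.
Thus the minimal subtree containing $E$ is a $(t,t+1)$-decomposition of $\lambda_G$, and $k\le t+1$.

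Conversely, root a $(k,k)$-decomposition at an internal node within distance $k$ of all nodes.
Let $C$ be a component of $G$.
We bound its tree-depth, and may assume that it has at least three vertices.
For $v\in V(C)$, let $\tau(v)$ be the lowest common ancestor of the edges meeting $v$.
Adjacent vertices have comparable images.
A leaf is the image of at most one vertex, since otherwise $C$ would be a single edge.

Suppose that an internal node $s$ is the image of $n>0$ vertices.
Each of them meets at least two parts of $\mathcal P_s$, so the average of $\lambda_G$ over all unions of parts is at least $n/2$.
The empty union has value $0$, so some union has value greater than $n/2$.
Hence $n\le 2k-1$.

Order each set $\tau^{-1}(s)$ linearly, and put $u$ above $v$ whenever $\tau(u)$ is a proper ancestor of $\tau(v)$.
This is the ancestor relation of a rooted forest on $V(C)$ of height at most $(2k-1)k+1$, in which adjacent vertices are comparable.
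\end{proof}

\end{document}
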